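\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\maj}{\operatorname{maj}}

\begin{document}

\title{\bf Failure of the Bernoulli property\\
for pure phases of finite-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract:}
We consider lattice systems with finitely many spin values and a
translation-invariant finite-range interaction without hard constraints.
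We ask whether every pure phase of such a system is isomorphic to an i.i.d.\
field. In every dimension $d\geq14$ we construct a translation-invariant
measure $\mu$ with the following properties:\\
(1) $\mu$ is a Gibbs measure for an interaction of this kind. It is a space-time
law of a probabilistic cellular automaton with strictly positive transition
probabilities.\\
(2) $\mu$ has a trivial tail, so it is a pure phase and has the Kolmogorov
property.\\
(3) $\mu$ is not a factor of an i.i.d.\ field. In particular, it is not
Bernoulli.\\
The dimensions $2\leq d\leq13$ remain open, and so does the question for
interactions with a unique Gibbs measure.
\end{quote}

\section{Introduction}

A pure phase of a lattice system is a translation-invariant Gibbs measure
with no observables at infinity: what is seen in a fixed window is almost
independent of everything far away. In ergodic theory this corresponds to the
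Kolmogorov (K) property. A stronger form of randomness is the Bernoulli property,
which says that the measure is isomorphic to an i.i.d.\ field.

The study of the Bernoulli property of Gibbs measures goes back to the
nineteen-seventies \cite{LGR}, and it has been verified for many phases. Examples are
the plus phase of the Ising model at all temperatures, phases of other monotone
models (see \cite{Ad}, \cite{HJL}), and fields with strong enough spatial mixing
\cite{Sp}. Phase coexistence rules out \emph{finitary} codings \cite{BSt}, but
not measurable ones. Recently Austin \cite{Au} has related the Bernoulli property
of a unique equilibrium measure to differentiability of the pressure, and has asked
for a criterion that applies without uniqueness.

For general stationary processes K does not imply Bernoulli
(Ornstein \cite{Or}, Kalikow \cite{Ka}). For Markov random fields, den Hollander and
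Steif \cite{HS1} showed that K amounts to tail triviality and Bernoulli to F\o lner
independence (see \cite{HS2} for infinite range). Hoffman \cite{Ho} then
constructed a Markov random field on $\Z^2$ that is K but not Bernoulli. This is the
result closest to ours. His field relies on hard constraints, which transport
information without error. At positive temperature and without hard constraints,
there are Gibbs measures that are mixing but not extremal (Slawny \cite{Sl}) and
Gibbs measures with quasicrystalline order (Mi\c{e}kisz and Taati \cite{MT}). In
these examples the long-range order is visible in the tail. As far as we know, it
has remained open whether a pure phase of a finite-range, finite-spin interaction
without hard constraints can fail to be Bernoulli.

In this paper we show that it can. A counterexample has to meet two opposite
demands. Infinitely many bits must be carried over arbitrary distances in spite of
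thermal noise, and yet {\it no trace of these bits may survive in the tail}. We
obtain the following:
\begin{enumerate}
\item[(1)]
A strictly positive probabilistic cellular automaton (PCA) can store a hierarchy
of nested cubes, together with a layout for a computation attached to each cube
(Lemmas \ref{encode} and \ref{outer}). The reason is that errors inside a cube
cannot win a majority vote outside it.
\item[(2)]
Such a computation can turn thermal noise into a single fair coin for a cube of
arbitrarily large size, and shift everything stored in the cube by one lattice unit
if the coin shows $1$ (Proposition \ref{coin}). The failure probability tends to
zero with the size of the cube, while the local rule stays the same.
\item[(3)]
The resulting measure is a pure phase (Theorem \ref{pure}), because the shifts of
infinitely many cubes around the origin add up. It is not a factor of an i.i.d.\
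field (Theorem \ref{nonB}), because shifts do not destroy the order in which the
stored bits appear.
\end{enumerate}

Several ingredients are borrowed. Hiding a rigid pattern behind random shifts is
the idea of \cite{Or} and \cite{Ka}. Protection by majority votes is due to Toom
\cite{To}, and its use for computation to G\'acs and Reif \cite{GR}. The passage
from PCA to Gibbs measures is from \cite{GKLM}, and was combined with \cite{GR} in
\cite{MT}. Reaching agreement by repeated use of an unreliable coin is adapted from
Rabin \cite{Ra}. What is new here is a noisy local rule that randomly displaces
the stored pattern on all scales, including the pattern that directs the displacement.

Section \ref{S2} contains the definitions and the main theorem.

In Section \ref{S3} we give a criterion for purity and an estimate on the spreading
of errors.

In Section \ref{S4} we define the automaton and its approximations with finitely
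many levels of cubes.

In Section \ref{S5} we build the coin.

In Section \ref{S6} we let the number of levels tend to infinity and prove the main
theorem.

In Section \ref{S7} we interpret the result and list some open problems.

\section{Notations and definitions}\label{S2}

\subsection{Configuration space}

Let $S$ be a finite set and $\Omega=S^{\Z^d}$. Distances on $\Z^d$ are taken in the
supremum norm $\|\cdot\|$, and $\la_r=\{x:\|x\|\leq r\}$. For $\la\subset\Z^d$,
$\si_\la$ is the restriction of $\si\in\Omega$ to $\la$ and $\cF_\la$ is the
$\si$-field it generates. The tail is $\mathcal T=\bigcap_r\cF_{\la_r^c}$.
A function is local if it depends on finitely many spins.

\subsection{Interactions and pure phases}

A translation-invariant finite-range interaction {\it without hard constraints} is
given by a real-valued local function $U$. Its formal Hamiltonian is
$H(\si)=\sum_xU(\si(x+\cdot))$. A probability measure is Gibbs for $U$ if, for each
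finite $\la$, the conditional law of $\si_\la$ given $\cF_{\la^c}$ is proportional
to $e^{-H}$, where only the terms involving $\la$ are kept. A Gibbs measure is
extremal if and only if its tail is trivial (\cite{Ge}, Theorem 7.7).

\begin{definition}
A {\bf pure phase} is a translation-invariant extremal Gibbs measure. A measure is
a {\bf factor of i.i.d.} if it is the image of an i.i.d.\ field on $\Z^d$, with
values in any standard Borel space, under a measurable map commuting with
translations.
\end{definition}

A Bernoulli measure is in particular a factor of i.i.d.

\subsection{Histories of probabilistic cellular automata}

Let $t:\Z^d\to\Z$ be a non-zero linear form, called time, and write $\cF_{<n}$ for
$\cF_{\{t<n\}}$. Let $\cD\subset\{t<0\}$ be finite and let $Q$ be a strictly positive
probability kernel from $S^{\cD}$ to $S$. A measure is a {\it history} of $Q$ if,
for all $n$, given $\cF_{<n}$ the spins $\si(x)$ with $t(x)=n$ are independent with
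laws $Q(\cdot\,|\si_{x+\cD})$. Its {\it remote past} is $\bigcap_n\cF_{<-n}$.

\subsection{Main question}

\begin{flushleft}{\bf Question:}\end{flushleft}
\begin{center}
Is every pure phase of a finite-range interaction without hard constraints Bernoulli?
\end{center}

\begin{theorem}\label{main}
For every $d\geq14$ there are a finite set $S$ and a translation-invariant
finite-range interaction on $S^{\Z^d}$ without hard constraints, having a pure phase
that is not a factor of i.i.d. This phase is a history of a strictly positive kernel.
\end{theorem}

\section{General facts}\label{S3}

\subsection{Criterion for purity}

Item 1 below is from \cite{GKLM}. Item 2 uses the fact that the boundary of a cube
carries little entropy, as in \cite{HS1}.

\begin{proposition}\label{crit}
Let $\mu$ be a translation-invariant history of $Q$.
\begin{enumerate}
\item $\mu$ is Gibbs for $U(\si)=-\log Q(\si(0)|\si_\cD)$.
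\item If the remote past of $\mu$ is trivial, then $\mu$ is a pure phase.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $\la\subset\{t\geq n\}$ be finite. Take a finite $V\subset\{t\geq n\}$
that contains $\la\cup(\la-\cD)$ and satisfies $(V+\cD)\cap\{t\geq n\}\subset V$.
Given $\cF_{<n}$, the law of $\si_V$ is $\prod_{x\in V}Q(\si(x)|\si_{x+\cD})$. Hence,
given $\cF_{<n}$ and $\si_{V\setminus\la}$, the law of $\si_\la$ is the required one.
Let $V\uparrow\{t\geq n\}$.

2. Write $\mathsf H$ for Shannon entropy. Fix a finite $W\subset\{t\geq-N\}$. For $K$
large, list the windows $W+x$, $x\in K\Z^d$, that lie in $\la_n$, in order of
non-decreasing $t(x)$. Let $J_n$ be their number and $Z$ the collection of their
spins. The windows with smaller $t(x)$ lie in $\{t<t(x)-N\}$. Those with the same
$t(x)$ are conditionally independent given $\cF_{<t(x)-N}$, because their sets of
ancestors in $\{t\geq t(x)-N\}$ are disjoint. The chain rule gives
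$\mathsf H(Z)\geq J_n\mathsf H(\si_W|\cF_{<-N})$. By item 1, the mutual information of
$\si_{\la_n}$ and $\cF_{\la_n^c}$ is at most the entropy of a boundary layer of fixed
width. Therefore
\[
J_n\mathsf H(\si_W|\mathcal T)\geq\mathsf H(Z|\cF_{\la_n^c})
\geq J_n\mathsf H(\si_W|\cF_{<-N})-O(n^{d-1}).
\]
Divide by $J_n$, and let first $n$ and then $N$ tend to infinity. We get
$\mathsf H(\si_W|\mathcal T)\geq\mathsf H(\si_W)$ for all $W$, so $\mathcal T$ is
independent of every $\si_W$ and hence trivial.
\end{proof}

\subsection{Spreading of errors}

Until the end of Section \ref{S6} we take $d=14$ and write
\[
x=(u,a,b,w)\in\Z^7\times\Z^3\times\Z^3\times\Z.
\]
The unit vectors in $u$ are $e_1,\dots,e_7$, those in $a$ are $f_1,f_2,f_3$, and the
one in $w$ is $g$. Inequalities between vectors are coordinatewise, and $\Sigma$
denotes the sum of the coordinates of a vector. {\it Height} and time are
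\[
h(x)=\Sigma a+\Sigma b,\qquad t(x)=\Sigma u+h(x),
\]
and $\cD=\{y:\|y\|\leq4,\ t(y)<0\}$. Paths and connected sets are always understood
with steps of length at most $4$.

For $G\subset\Z^{14}$, let $[G]$ be the smallest set that contains $G$ and contains
$x$ whenever one of the following holds:
\begin{enumerate}
\item[(A)] for two values of $i$, it contains $x-e_i$ or $x-e_i+g$;
\item[(B)] for two values of $\nu$, it contains a site $x-f_\nu+q$, where $q$ may depend
on $\nu$, has zero $a$-part, and satisfies $\|q\|\leq4$ and $t(q)\leq0$.
\end{enumerate}
The next lemma is a variant of Toom's theorem \cite{To}. The proof follows the
spanning argument of \cite{BSi} and \cite{Ga}; see also \cite{HSz}.

\begin{lemma}\label{toom}
There are $\gamma,p_0\in(0,1)$ with the following property. If $G$ contains the sites
independently with probabilities at most $p\leq p_0$, then for all $x$ and $r\geq0$,
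\[
\PP\big(x\mbox{ is joined in $[G]$ to a site at distance}\geq r\big)\leq p^{\gamma(r+1)}.
\]
In particular, $\PP(x\in[G])\leq p^\gamma$.
\end{lemma}

\begin{proof}
For the $21$ pairs $\varsigma=(i,\nu)$ put
$\mathcal L_\varsigma(x)=(7u_i-\Sigma u)+49(3a_\nu-\Sigma a)$. These linear forms add
up to zero. For every $x\in[G]\setminus G$ and every $\varsigma$ we can choose
$y_\varsigma(x)\in x+\cD$, added to $[G]$ at an earlier step than $x$, such that
$\mathcal L_\varsigma(y_\varsigma(x))\geq\mathcal L_\varsigma(x)+1$. Indeed, under (A) use
a direction $e_{i'}$ with $i'\neq i$, which gains $1$. Under (B) use a direction
$f_{\nu'}$ with $\nu'\neq\nu$, which gains at least $49-48$.

Put $C=2+\sum_\varsigma\max_{\|y\|\leq4}|\mathcal L_\varsigma(y)|$. Let $K\subset[G]$ be
finite and connected, with $y_\varsigma(x)\in K$ for all $x\in K\setminus G$ and all
$\varsigma$. We claim that for any choice of ``poles'' $x_\varsigma\in K$ there is a connected
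$T\subset K$ containing them such that
\begin{equation}\label{span}
|T|+\sum_\varsigma\mathcal L_\varsigma(x_\varsigma)\leq C(|T\cap G|-1)+1.
\end{equation}
We use induction on $|K|$. If $K=\{x\}$, then $x\in G$ and the claim holds. Otherwise
take $x\in K$ of maximal time. Call {\it pieces} the components of $K\setminus\{x\}$,
together with $\{x\}$ if $x\in G$. Each piece satisfies the hypotheses on $K$. If
$x\notin G$, move each pole $x_\varsigma=x$ to $y_\varsigma(x)$, which increases the sum in
(\ref{span}) by at least $1$. Now all poles lie in pieces.

If they lie in one piece, apply the induction hypothesis to it, and add $x$ if a pole
was moved. Suppose that they occupy $m\geq2$ pieces $K_1,\dots,K_m$, with
$x_\varsigma\in K_{n(\varsigma)}$. Choose $z_n\in K_n$ within distance $4$ of $x$. Apply the
induction hypothesis to $K_n$, replacing the poles outside $K_n$ by $z_n$, to get
$T_n\ni z_n$. Since the forms add up to zero, the $m$ pole sums add up to
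\[
\sum_\varsigma\mathcal L_\varsigma(x_\varsigma)-\sum_\varsigma\mathcal L_\varsigma(z_{n(\varsigma)}-x)
\geq\sum_\varsigma\mathcal L_\varsigma(x_\varsigma)-(C-2).
\]
The set $T=\{x\}\cup T_1\cup\dots\cup T_m$ is connected, and the left side of
(\ref{span}) is at most $1+(C-2)+m+C(|T\cap G|-m)$. As $C-2+m\leq C(m-1)$, the claim
follows.

Now let $0$ be joined in $[G]$ to $z$, with $\|z\|\geq r$. Closing the path under the
maps $y_\varsigma$ gives a set $K$ as above. Choose $\varsigma$ with
$\mathcal L_\varsigma(z)\geq0$, and put this pole at $z$ and the others at $0$. We obtain a
connected $T\ni0$ with $|T|\geq r/4+1$ and $|T\cap G|\geq|T|/C$. There are at most
$(e\,9^{14})^N$ connected sets of size $N$ containing $0$. So the probability is at
most $\sum_{N\geq r/4+1}(2e\,9^{14}p^{1/C})^N$, which gives the lemma with
$\gamma=1/(8C)$.
\end{proof}

We fix the noise level $\epsilon>0$ once and for all, so small that
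$\eta=\epsilon^{\gamma^2}$ satisfies
\begin{equation}\label{eta}
\eta\leq\min\{p_0,2^{-10}\},\qquad\sum_{m=2,4,8,\dots}4m^2\eta^{\gamma m/6}\leq\frac1{100}.
\end{equation}
Note that $\epsilon\leq\epsilon^\gamma\leq\eta$.

\section{The automaton}\label{S4}

\subsection{Set-up}\label{S4.1}

A spin will be a triple $(s,\kappa,\lambda)$. The component $s$ stores a pattern, the
bit $\kappa$ is used to produce coins, and the bit $\lambda$ to distribute them. The
pattern tells each site which {\it instruction} to execute. An instruction is a
triple $(\varphi,\rho,\Gamma)$, where:
\begin{enumerate}
\item $\varphi$ is a self-dual Boolean function (flipping all arguments flips the
value) of a fresh bit $\beta$ and of bits indexed by
$\mathcal N=\{y\in\cD:u(y)=0,\ h(y)=-1\}$;
\item $\rho$ is either ``off'' or a vector $q\in\{0,1\}^{14}$ with zero $a$-part;
\item $\Gamma\subset\{1,\dots,7\}$ is a set of {\it gates}.
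\end{enumerate}
There are finitely many instructions. The {\it idle} one is
$(\beta,\mbox{off},\emptyset)$.

\medskip\noindent{\bf Levels.}
Level $k\geq0$ has a size $L_k$, which is a power of $4$, and a prime
$P_k\in[100L_k,200L_k]$. We put $r_k=\sqrt{L_k}$ and $P_{-1}=0$, and assume
$r_k\geq P_{k-1}+16$. The sizes will be fixed in Section \ref{S6.1}.

Cut the $w$-axis into intervals of length $P_k$, with a uniformly random offset. This
cuts $\Z^{14}$ into slabs. Cut each slab into cubes of side $P_k$ by a grid with a
uniformly random offset, independently for different slabs. The cubes are the
{\it cells} of level $k$, and $\Pi_k$ is the partition into cells.

In each cell we use relative coordinates, in which the cell is $[-o_k,P_k-o_k)^{14}$
with $o_k=\lfloor P_k/2\rfloor$. The {\it marks} are the numbers $-o_k$, $0$, $L_k$ and
$P_k-o_k$. Let $d_k(x)$ be the least distance from a relative coordinate of $x$ to a
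mark. The {\it moat} of level $k$ is $\{d_k\leq r_k\}$. For $k\geq1$, the {\it bubble}
of the cell is $B=[1,L_k]^{14}$.

Each level $k\geq1$ has a {\it program}, which assigns an instruction to each
relative position $x$, subject to:
\begin{enumerate}
\item[(P1)] The instruction is idle unless $u\in[0,L_k]^7$, some $u_i$ is zero, and
$\|x\|\leq30L_k$. For $u\in[0,L_k]^7$ it depends on $u$ only through $\{i:u_i=0\}$.
\item[(P2)] $i\in\Gamma$ if and only if $x\notin B$ and $x+e_i\in B$.
\end{enumerate}
Thus the non-idle sites lie in the moat and outside $B$. Level $0$ has no bubbles,
and its program is idle.

\medskip\noindent{\bf Scenery.}
Let $c(w)$, $w\in\Z$, be i.i.d.\ fair bits, called colors. We take
$c,\Pi_0,\Pi_1,\dots$ independent and put $\omega_k=(c,\Pi_0,\dots,\Pi_k)$. Its law is
translation invariant. Let $\tau$ be the shift by $g$, so that $\tau\omega_k$ shows at $x$
what $\omega_k$ shows at $x+g$.

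Fix $k$. A cell of level $j\leq k$ is {\it active} if it avoids the moats of the levels
$j+1,\dots,k$. The bubbles of active cells are called {\it $k$-bubbles}. Any two of them
are nested or at distance more than $1$. Since they are cubes, it follows that
\begin{equation}\label{onlyone}
\mbox{\parbox{12cm}{if $x$ lies outside a union of $k$-bubbles, then at most one of
$x-e_1,\dots,x-e_7$ lies in this union.}}
\end{equation}
At each site $x$ at most one active cell prescribes a non-idle instruction. Let
$I^k(x)$ be this instruction, or the idle one if there is none.

\subsection{Encoding of the scenery}

Majority votes protect data that are constant in several directions. We therefore
split $I^k$ into $42$ such pieces, indexed by the pairs $1\leq i\neq i'\leq7$.

\begin{lemma}\label{encode}
There are a finite set $\mathsf A$ and a map $\mathsf I$ from $\mathsf A^{42}$ to the
instructions, both independent of $k$, the sizes and the programs, and fields
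$M^k(x)=(M^k_{ii'}(x))\in\mathsf A^{42}$, translation-covariant functions of $\omega_k$,
such that:
\begin{enumerate}
\item $M^k_{ii'}(x)$ does not depend on $u_l$ for $l\notin\{i,i'\}$.
\item $\mathsf I(M^k(x))=I^k(x)$, and $c(w)$ is a component of $M^k_{12}(x)$.
\item $M^k(x)=M^{k-1}(x)$ if $d_k(x)>r_k+P_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cell of level $j$ is a product of $14$ intervals, its sides. Call its $w$-side good if
it is at distance more than $r_{j'}$ from the $w$-marks of level $j'$, for all $j<j'\leq k$.
In that case the cell lies in a single slab of each of these levels, and we define
goodness of the other sides in the same way. Otherwise no side is good. A cell is active
if and only if all its sides are good. Whether the side containing a given coordinate of
$x$ is good depends only on that coordinate and on $w$.

There is at most one level $j\geq1$ for which $u_i$ is at relative position $0$ of a good
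side. If there is none, $M^k_{ii'}(x)$ is blank. Otherwise it consists of two entries. The
first is the {\it class} of $u_{i'}$: this is $0$ if $u_{i'}$ is at position $0$ of a good side of
level $j$, $1$ if it is at a position in $[1,L_j]$ of such a side, and $2$ otherwise. The
second is a {\it table}, which lists for each vector of classes in $\{0,1,2\}^7$ the
instruction that the program of level $j$ prescribes at the given $(a,b,w)$. This makes
sense by (P1). The entry is idle if some class is $2$, or if one of the sides containing
the coordinates of $(a,b,w)$ is not good. In all cases we append $c(w)$.

For each $i$ whose six components $(i,i')$ hold the same table, the map $\mathsf I$ looks up
the stored classes in this table, using class $0$ for $u_i$. It returns the first non-idle
result, if there is one, and the idle instruction otherwise. Items 1 and 2 follow from the
construction and (P1). In item 3, the lower-level cells containing $x$ avoid the moat of
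level $k$, and no $u_i$ is at a mark of level $k$, so this level plays no role.
\end{proof}

\subsection{Dynamics}

Let $S=\mathsf A^{42}\times\{0,1\}^2$. The noise $\zeta$ is an i.i.d.\ field,
independent of the scenery. It gives each site $x$ three independent variables: a fair bit
$\beta(x)$, a uniform element of $S$, and a decision, with probability $\epsilon$, that $x$ is
{\it faulty}. A faulty site takes the uniform element as its spin. Any other site $x$
computes its spin as follows:
\begin{enumerate}
\item For $l=1,\dots,7$ it receives a {\it message} from $y=x-e_l$. The message is
$s(y+\lambda(y)g)$ if $l$ is a gate of $\mathsf I(s(y))$, and $s(y)$ otherwise.
\item The component $s_{ii'}(x)$ is the value taken by at least three of the
$(i,i')$-components of the five messages with $l\notin\{i,i'\}$. If there is no such value,
it is a fixed element of $\mathsf A$.
\item With $(\varphi,\rho,\Gamma)=\mathsf I(s(x))$, it sets
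$\kappa(x)=\varphi\big(\beta(x),(\kappa(x+y))_{y\in\mathcal N}\big)$ and
\[
\lambda(x)=\begin{cases}
0&\mbox{if $\rho$ is off},\\
\kappa(x)&\mbox{if }\rho=0,\\
\maj_{\nu=1,2,3}\lambda(x-f_\nu-q)&\mbox{if }\rho=q\neq0.
\end{cases}
\]
\end{enumerate}
This defines a kernel $Q\geq\epsilon/|S|$ from $S^\cD$ to $S$. It does not involve the
sizes or the programs. We record that
\begin{equation}\label{dep}
\mbox{\parbox{12cm}{a site $y$ read by $x$ has $u(y)\leq u(x)$, and it has either smaller
height, or the same $(a,b)$ and $w(y)\geq w(x)$.}}
\end{equation}
Let $F$ be the set of faulty sites. Let $E$ be the smallest set containing $F$ that
contains $x$ whenever it contains two of the sites $x-e_i$. Then $E\subset[F]$, so
$\PP(x\in E)\leq\epsilon^\gamma$. The event $\{x\in E\}$ depends only on the faults
with the same $(a,b,w)$ as $x$.

\subsection{Approximation with finitely many levels}

The {\it wall} of a cell consists of its sites within distance $4$ of its complement.
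Define $X^k=X^k(\omega_k,\zeta)\in\Omega$ by putting $X^k(x)=(M^k(x),\beta(x),0)$ on the
walls of the cells of level $k$, and applying the above rule at all other sites in order
of increasing time. The law of $X^k$ is translation invariant. In each cell of level $k$,
$X^k$ depends only on $\omega_k$ and the noise in that cell.

\begin{lemma}\label{outer}
In $X^k$ we have $s(x)=M^k(x)$ for every $x\notin E$ that lies in no $k$-bubble.
\end{lemma}

\begin{proof}
We use induction on time within a cell. The statement holds on the wall. Let $x$ be
another site as in the statement; it is not faulty. At most one of the sites $y=x-e_l$ is
in $E$, and by (\ref{onlyone}) at most one is in a $k$-bubble. For every other such $y$ we
have $s(y)=M^k(y)$, and $l$ is not a gate at $y$ by (P2). So its message is $M^k(y)$. By
Lemma \ref{encode}(1), each vote at $x$ receives at least three correct values.
\end{proof}

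\section{A macroscopic coin}\label{S5}

\subsection{Set-up}

\begin{proposition}\label{coin}
For every $\delta>0$ and every sufficiently large power $L$ of $4$ there is a program with
the following property. Use it at a level $k\geq1$ with $L_k=L$, and fix $\omega_k$ and a cell
of level $k$ with bubble $B$. Then there is a random bit $\xi$ such that:
\begin{enumerate}
\item $\xi$ is fair, and depends only on the noise at sites with relative coordinate $u\leq0$.
\item With probability at least $1-\delta$, the field $X^k$ satisfies $s(x)=M^k(x+\xi g)$ for
all $x\in B^*\setminus E$ at distance more than $r_k$ from $B^c$. Here $B^*$ is the set of
$x\in B$ such that $x+\xi g$ lies in no $k$-bubble of level less than $k$.
\end{enumerate}
\end{proposition}

The proof occupies this section, in which we use relative coordinates. The coin is produced
by the bits $\kappa$ in the {\it fiber} $\{u=0\}$, whose sites we write as $(a,b,w)$. Call
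a site of the fiber {\it bad} if it is in $E$. Sites are bad independently, with probability
at most $\epsilon^\gamma$. The fiber meets no $k$-bubble, so by Lemma \ref{outer} every
site that is not bad executes the program. Components of instructions that we do not
specify are idle.

A random set of sites of one height $h_0$ is called {\it sparse} if it is determined by the
faults at heights at most $h_0$, and contains sites independently with probabilities at most
$\eta$.

\subsection{Reliable circuits}

For $\alpha\in\Z^3$ let $\Delta(\alpha,m)=\{a\leq\alpha:\Sigma a=\Sigma\alpha-m\}$. A
{\it module} of even size $m$ consists of an apex $\alpha$ and finite sets
$T_0,\dots,T_m$ of points $z=(b,w)$, all with the same $\Sigma b$. Each $z\in T_r$ with
$r\geq1$ has three inputs $z_1,z_2,z_3\in T_{r-1}$ within distance $4$, not necessarily
distinct. For $r>m/2$ we require $T_r=T_{r-1}$ and $z_1=z_2=z_3=z$. Layer $r$ of the module
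is $\Delta(\alpha,m-r)\times T_r$, so the height increases by one per layer. In the layers
$r\geq1$ we program the self-dual rule
\[
\kappa(a,z)=\maj_{\nu=1,2,3}\ \maj_{n=1,2,3}\ \kappa(a-f_\nu,z_n).
\]
This is the scheme of \cite{GR}. For $J\subset T_0$ put $J_0=J$, and let $J_r$ be the set of
$z\in T_r$ having at least two of their three inputs in $J_{r-1}$. We also use modules with
the roles of $a$ and $b$ exchanged, to which the next lemma applies by symmetry.

\begin{lemma}\label{module}
Let $D$ be a sparse subset of layer $0$. There are a sparse subset $D'$ of layer $m$ and a
failure event of probability at most $|T_m|\eta^{\gamma m/6}$, both determined by $D$ and
the bad sites of the layers $1,\dots,m$, such that the following holds outside the failure
event. For all $J\subset T_0$ and $v\in\{0,1\}$,
\[
\kappa=v\mbox{ on }(\Delta(\alpha,m)\times J)\setminus D
\quad\Longrightarrow\quad
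\kappa=v\mbox{ on }(\{\alpha\}\times J_m)\setminus D'.
\]
\end{lemma}

\begin{proof}
Let $G$ consist of $D$ and the bad sites of the layers $1,\dots,m$. Assume the left side,
and call a site $(a,z)$ of layer $r$ an {\it error} if $z\in J_r$ and $\kappa(a,z)\neq v$. If
an error in a layer $r\geq1$ is not bad, then for two values of $\nu$ some $(a-f_\nu,z_n)$ is
an error. By (B),
\begin{equation}\label{errG}
\mbox{all errors lie in }[G].
\end{equation}
For $z\in T_m$, take the bad sites $(a,z)$ of the layers $r>m/2$, and let $C_z$ be their
closure under the rule that adds $x$ when two of the sites $x-f_\nu$ are present. Put
$(\alpha,z)$ in $D'$ if it belongs to $C_z$. These events are independent, and have
probability at most $(\epsilon^\gamma)^\gamma=\eta$ by Lemma \ref{toom}.

An error $(a,z)\notin C_z$ in a layer $r>m/2$ is not bad. So two of the sites $(a-f_\nu,z)$
are errors, and they are not both in $C_z$. Hence an error $(\alpha,z)\notin D'$ starts a path
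of errors down to layer $m/2$, which is at distance at least $m/6$. Let the failure event be
that some site of layer $m$ is joined in $[G]$ to a site at distance at least $m/6$, and apply
Lemma \ref{toom}.
\end{proof}

\subsection{Amplification of one bit}

Start from a site $(a,b,w)$. Program the six sites of
$\Delta(a+(1,1,1),2)\times\{(b,w)\}$ to copy its bit $\kappa$. They do so outside the sparse
set of bad sites.

Suppose that we have reached a triangle $\Delta(\alpha,m)\times\{(b,w)\}$. Use it as layer $0$
of the module with
\[
T_r=\big\{(b+(i+i',-i,-i'),w):\ i,i'\geq0,\ i+i'\leq\min(4r,2m)\big\},
\]
where all three inputs of $z\in T_r$ are one nearest point of $T_{r-1}$. The last layer is
$\{\alpha\}\times\Delta(b+(2m,0,0),2m)\times\{w\}$, a triangle of twice the size with at most
$4m^2$ sites. Continue from it with $a$ and $b$ exchanged, and so on.

After an even number of modules we reach a triangle $\Delta(\alpha,m)\times\{(b',w)\}$, where
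$m$ can be any number of the form $2\cdot4^n$. We call this construction a {\it funnel} of size
$m$. It lies within distance $3m+1$ of $(\alpha,b',w)$. We say that it fails if one of its
modules fails. By Lemma \ref{module} and (\ref{eta}):
\begin{enumerate}
\item A funnel fails with probability at most $1/100$, whatever its size.
\item If it does not fail, its last triangle carries the initial bit outside a sparse set.
\item The failure event and the sparse set depend only on the faults that have the same $w$ and
are higher than the initial site.
\end{enumerate}

\subsection{Agreement}

A fixed failure probability is not enough, since every site will lie in infinitely many
bubbles. We reduce it by repetition.

Let $n$ be a multiple of $20$. A {\it row} consists of the bits $\kappa(a,b,w)$,
$0\leq w<n$, for some $(a,b)$. It is {\it polarized} if at least $0.9n$ of them agree. The site
$(a,b,-1)$ is left idle and supplies an extra bit. Let $\Psi$ be the weighted majority of these
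$n+1$ bits, in which the extra bit has weight $n/2+1$ and the others have weight $1$. The total
weight is odd, and a weight of $3n/4+1$ decides the vote.

Every monotone self-dual function is a composition of majorities of three. This classical fact
follows by induction on the number of variables from the identity
\[
\Psi(x,y,z,\dots)=\maj\big(\Psi(x,x,z,\dots),\Psi(x,y,y,\dots),\Psi(z,y,z,\dots)\big),
\]
since such a function of at most two variables is a coordinate. The layers of a module can copy,
move and exchange neighboring entries, and take majorities. So there is an $m_0=m_0(n)$ such that
$m_0$ layers can evaluate $\Psi$ on $T_0=\{b'\}\times\{-1,\dots,n-1\}$ and put the result on every
point of $T_{m_0}=\{b'\}\times\{0,\dots,n-1\}$. The later layers keep their values.

A {\it round} of size $m\geq2m_0$ applies $n+1$ parallel funnels of size $m$ to the row and the
extra bit, followed by this module of size $m$. The last layer of the module is a new row. The sparse
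sets of the funnels are independent, and their union is the set $D$ for the module. Let
$\delta'$ be the probability that more than $n/10$ funnels of the row fail, or the module fails, or
$|D'|>n/10$. Choosing first $n$ and then $m$ large, we can make $\delta'\leq\delta/10$.

Suppose that none of these three events occurs. Let $v$ be a most frequent value in the old row. Let
$J$ be the set of positions whose bit is $v$ and whose funnel does not fail. If $J$ has weight at
least $3n/4+1$, then $J_m=T_m$, and the new row is polarized by Lemma \ref{module}. This happens in
two cases:
\begin{enumerate}
\item The old row is polarized. Then $J$ has weight at least $0.8n$.
\item The site $(a,b,-1)$ is not bad, its fresh bit equals $v$, and its funnel does not fail.
Then $J$ has weight at least $0.4n+n/2+1$.
\end{enumerate}
By (\ref{dep}), the old row does not depend on the noise that has the same $(a,b)$ and $w=-1$, nor on
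the noise at greater heights. So, given the old row, case 2 has probability at least $0.48$. If
$\vartheta$ and $\vartheta'$ are the probabilities that the old and the new row are not polarized, we get
\[
\vartheta'\leq0.52\,\vartheta+\delta/10.
\]
Starting from a row of idle sites, finitely many rounds therefore give a row that is polarized with
probability at least $1-\delta/2$. We fix these rounds, which do not depend on $L$, and define $\xi$
as the value of $\Psi$ on their last row and its extra bit.

\subsection{Displacement of the bubble}

We append one more round, of size $8L$. We translate the whole construction in $(a,b)$ so that the
final module of this round has apex $\alpha=(L,L,L)$ and $b'=0$. Its layer $0$ then has height $-5L$.

It remains to bring the result to the gates, which are prescribed by (P2). Call $x$ a {\it relay} if
\[
u\in[0,L]^7,\quad\min_iu_i=0,\quad(b,w)\in[0,L]^4,\quad a\leq\alpha,\quad\Sigma(\alpha-a)\leq4L.
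\]
At a relay we program $\rho=q$, where $q$ indicates the positive coordinates of $(u,b,w)$. A relay is
{\it fed} if $\Sigma(\alpha-a)+\|(u,b,w)\|\leq4L$. Every site with a gate is a fed relay. If $x$ is a fed
relay with $q\neq0$, then the three sites $x-f_\nu-q$ are fed relays. A relay with $q=0$ belongs to the
final module, in a layer $r\geq4L\geq m_0$. For large $L$ the program satisfies (P1).

\begin{proof}[Proof of Proposition \ref{coin}]
1. By (\ref{dep}), $\xi$ depends only on the noise with $u\leq0$. At every site of the fiber, flip
$\beta$ and the $\kappa$-component of the uniform element. This preserves the law of the noise. It does
not change the spins with $u\leq0$, $u\neq0$, and hence it does not change $s$ on the fiber. Every
$\varphi$ is self-dual and reads only within the fiber, so all bits $\kappa$ in the fiber flip, whether
or not their instructions are correct. Since $\Psi$ is self-dual, $\xi$ flips. Hence $\xi$ is fair.

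2. Let $D$ be the sparse set in layer $0$ of the final module, and put $G=D\cup(F\cap\{h>-5L\})$. This
set contains sites independently with probabilities at most $\eta$, and $E\cap\{h>-5L\}\subset[G]$.
All relays and all sites of $B$ lie in $\{h>-5L\}$. Consider the event that
\begin{itemize}
\item the row defining $\xi$ is polarized,
\item at most $n/10$ of its funnels fail, and
\item no site of the cell is joined in $[G]$ to a site at distance at least $r_k/2$.
\end{itemize}
Its complement has probability at most $\delta/2+\delta/10+(200L)^{14}\eta^{\gamma\sqrt L/2}$, which is at
most $\delta$ for large $L$. We work on this event. The prevailing value of the row is then $\xi$. By
(\ref{errG}), every site of the final module in a layer $r\geq m_0$ with $\kappa\neq\xi$ lies in $[G]$.

Call a fed relay {\it wrong} if $\lambda(x)\neq\xi$, and call $x\in B^*$ wrong if
$s(x)\neq M^k(x+\xi g)$. We show by induction on time that all wrong sites lie in $[G]$. We may assume that
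$x\notin E$.

Let $x$ be a wrong relay. By Lemma \ref{outer} it executes the program. If $q=0$, then
$\kappa(x)\neq\xi$, so $x\in[G]$. If $q\neq0$, then two of the sites $x-f_\nu-q$ are wrong, and (B) applies.

Let $x\in B^*$ be wrong. Then at least three of its messages differ from their intended value
$M^k(y+\xi g)$, where $y=x-e_l$. There are three possibilities for $y$:
\begin{itemize}
\item $y\in B\setminus B^*$. By (\ref{onlyone}) this occurs for at most one $l$.
\item $y\in B^*$. The instruction $I^k(y+\xi g)$ has no gate $l$: not from level $k$ because
$u_l(y)\geq1$, and not from a lower level because $x\in B^*$. So the message is the intended one unless $y$
is wrong.
\item $y\notin B$. Then $y$ is a fed relay whose programmed instruction has gate $l$, and neither $y$ nor
$y+g$ lies in a $k$-bubble. By Lemma \ref{outer}, the message is the intended one unless $y$ is wrong or one
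of $y,y+g$ is in $E$.
\end{itemize}
So (A) applies and $x\in[G]$.

Finally, let $x\in B^*\setminus E$ be wrong and at distance more than $1$ from $B^c$. The third possibility
does not occur, so two of the sites $x-e_l$ are wrong sites of $B^*$. They are not both in $E$. Repeating this
step gives a path in $[G]$ from $x$ to a site within distance $1$ of $B^c$. On our event this is impossible
when $x$ is at distance more than $r_k$ from $B^c$.
\end{proof}

\section{Infinitely many levels}\label{S6}

\subsection{Set-up}\label{S6.1}

Put $\ell_k=2^{k+10}$ and $\delta_k=1/(16\ell_k)$. For $k\geq1$ let $\chi_k$ be the indicator of the event that
the origin lies in a bubble of level $k$ and $d_k(0)>3r_k$. It is a function of $\Pi_k$. Let $\Theta$ be the
operator $\Theta\Phi=\frac12(\Phi+\Phi\circ\tau)$ on functions of the scenery.

Suppose that the levels up to $j$ have been fixed. The shift $\tau$ is ergodic on $\omega_j$. Indeed, it permutes
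the $P_0\cdots P_j$ possible $w$-offsets cyclically, because the primes are distinct, and given these offsets
$\tau^{P_0\cdots P_j}$ is a Bernoulli shift. By the spectral theorem, $\Theta^n\Phi\to\E\Phi$ in $L^2$ for every
bounded $\Phi(\omega_j)$. We can therefore choose $N_j\geq1$ such that
\begin{equation}\label{Nj}
\E\big|\Theta^Z\Phi_j-\E\Phi_j\big|\leq2^{-j},\qquad\Phi_j=\E[f(X^j)\,|\,\omega_j].
\end{equation}
Here $f$ is any function of the spins in $\la_{\ell_j}$ with $|f|\leq1$, and $Z$ is any sum of $N_j$ independent bits
of mean at least $400^{-14}$, independent of $\omega_j$. The choice is uniform in $f$ because these functions lie in a
finite-dimensional space.

We choose the $L_k$ successively, each so large that:
\begin{enumerate}
\item[(C1)] $r_k\geq P_{k-1}+\ell_{k+1}$, and $P_k\geq2^{k+1}N_j$ for all $j<k$.
\item[(C2)] $\PP(d_k(0)\leq3r_k)\leq\delta_k$ and $(2P_k+1)^{14}\eta^{\gamma r_k/2}\leq\delta_k$.
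\item[(C3)] If $k\geq1$, then $\PP(\chi_k=1)\geq400^{-14}$, and Proposition \ref{coin} holds with $\delta=\delta_k$.
\end{enumerate}
This is possible because $r_k=o(L_k)$ and $100L_k\leq P_k\leq200L_k$. A prime in this range exists by Bertrand's
postulate. At level $k\geq1$ we use the program of Proposition \ref{coin}.

\subsection{Removal of one level}

Let $\xi_k$ be the coin of the cell of level $k$ containing the origin, and put $Y_k=\chi_k\xi_k$.

\begin{proposition}\label{peel}
For $k\geq1$:
\begin{enumerate}
\item $Y_k$ is a function of $\omega_k$ and the noise outside $\la_{r_k}$. Given $\omega_k$, it is a fair bit if
$\chi_k=1$.
\item $(\tau^{Y_k}\omega_{k-1},\zeta_{\la_{r_k}})$ has the same law as $(\omega_{k-1},\zeta_{\la_{r_k}})$. The latter
pair determines $X^{k-1}$ on $\la_{\ell_k}$.
\item With probability at least $1-1/\ell_k$,
\[
X^k(\omega_k,\zeta)=X^{k-1}(\tau^{Y_k}\omega_{k-1},\zeta)\quad\mbox{on }\la_{\ell_k}.
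\]
\end{enumerate}
\end{proposition}

\begin{proof}
1. If $\chi_k=1$, then $\la_{r_k}$ lies in the bubble, where $u\geq1$. Apply Proposition \ref{coin}(1).

2. By item 1, the conditional law of $Y_k$ given $\omega_k$ and $\zeta_{\la_{r_k}}$ depends only on $\chi_k$. So $Y_k$
is independent of $(\omega_{k-1},\zeta_{\la_{r_k}})$, and $\tau$ preserves the law of $\omega_{k-1}$. The second
statement follows from $r_k\geq P_{k-1}+\ell_k$.

3. Assume that $d_k(0)>3r_k$ and $d_{k-1}(0)>3r_{k-1}$, that the conclusion of Proposition \ref{coin}(2) holds in the
cell of the origin, and that no site of $\la_{P_{k-1}}$ is joined in $[F]$ to a site at distance at least $r_{k-1}/2$.
By (C2), (C3) and Lemma \ref{toom}, this fails with probability at most $2\delta_k+2\delta_{k-1}\leq1/\ell_k$.

Let $C$ be the cell of level $k-1$ of $\tau^{Y_k}\omega_{k-1}$ that contains the origin. Let $R$ be the set of sites of
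$C$ within distance $r_{k-1}$ of $C^c$. By (C1), $\la_{\ell_k}\subset C\setminus R$. For $x\in C$, both $x$ and $x+Y_kg$
satisfy $d_k>3r_k-P_{k-1}\geq r_k+P_{k-1}$. Thus $X^k$ follows the local rule throughout $C$, and
$M^k(x+Y_kg)=M^{k-1}(x+Y_kg)$ by Lemma \ref{encode}(3).

For $x\in R$, the site $x+Y_kg$ lies in no $(k-1)$-bubble and $I^{k-1}(x+Y_kg)$ is idle. Hence on $R\setminus E$ both
fields in item 3 equal
\[
\big(M^{k-1}(x+Y_kg),\beta(x),0\big).
\]
For $X^{k-1}$ this follows from Lemma \ref{outer}. For $X^k$ it follows from Lemma \ref{outer} if $\chi_k=0$, and from
Proposition \ref{coin}(2) if $\chi_k=1$.

Off the wall of $C$ the two fields follow the same rule with the same noise. So a disagreement at such a site $x$ forces a
disagreement in $x+\cD\subset C$. A disagreement in $\la_{\ell_k}$ would thus start a path of disagreements ending on the wall
of $C$. The final stretch of this path in $R$ lies in $E\subset[F]$ and covers a distance of at least
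$r_{k-1}-8\geq r_{k-1}/2$. We have excluded this.
\end{proof}

By items 2 and 3, the laws of $X^k$ and $X^{k-1}$ on $\la_{\ell_k}$ differ by at most $1/\ell_k$ in total variation. Hence the
laws of $X^k$ converge to a translation-invariant measure $\mu$, and
\begin{equation}\label{tv}
\mbox{on $\la_{\ell_{k+1}}$, the law of $X^k$ is within $1/\ell_k$ of $\mu$ in total variation.}
\end{equation}
Given $\omega_k$ and the spins at earlier times, the spins of $X^k$ at a given time that are not on walls are independent with
kernel $Q$. A fixed finite set meets the walls with probability tending to zero. Testing against local functions of the earlier
spins, we conclude that $\mu$ is a history of $Q$.

\subsection{Triviality of the tail}

\begin{theorem}\label{pure}
The remote past of $\mu$ is trivial. Hence $\mu$ is a pure phase.
\end{theorem}

\begin{proof}
Let $f$ depend on the spins in $\la_{\ell_j}$, with $|f|\leq1$. For $k\geq j$ put $\Phi_k=\E[f(X^k)|\omega_k]$, and let
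$K=j+N_j$.

\medskip\noindent{\bf I: The levels $j+1,\dots,K$ average out the scenery.}

\medskip\noindent
Proposition \ref{peel} gives $\|\Phi_k-\Theta^{\chi_k}\Phi_{k-1}\|_1\leq2/\ell_k$ for $k>j$. The map
$\mathsf T_k:\Phi\mapsto\Theta^{\chi_k}\Phi$ is a contraction from $L^1(\omega_{k-1})$ to $L^1(\omega_k)$, because $\chi_k$ is
independent of $\omega_{k-1}$. Therefore
\[
\|\Phi_K-\mathsf T_K\cdots\mathsf T_{j+1}\Phi_j\|_1\leq\sum_{k=j+1}^K\frac2{\ell_k}.
\]
The probability that $\chi_k\circ\tau^n\neq\chi_k$ for some $0\leq n\leq N_j$ is at most $2N_j/P_k\leq2^{-k}$. So, outside an
event of probability at most $2^{-j}$, we have $\mathsf T_K\cdots\mathsf T_{j+1}\Phi_j=\Theta^Z\Phi_j$ with
$Z=\chi_{j+1}+\dots+\chi_K$. By (\ref{Nj}),
\begin{equation}\label{avg}
\|\Phi_K-\E\Phi_j\|_1\leq3\cdot2^{-j}+\sum_{k=j+1}^K\frac2{\ell_k}.
\end{equation}

\medskip\noindent{\bf II: The higher levels do not undo the averaging.}

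\medskip\noindent
Put $r=r_{K+1}$, and let $\mathcal G$ be generated by the whole scenery and the noise outside $\la_r$. For $k\geq K$ put
\[
V_k=\big\|\E[f(X^k)|\mathcal G]-\E\Phi_j\big\|_1.
\]
Since $f(X^K)$ involves only the noise in $\la_r$, the number $V_K$ is the left side of (\ref{avg}). Let $k>K$. We can write
$\E[f(X^{k-1})|\mathcal G]=\Xi(\omega_{k-1},\zeta_{\la_{r_k}\setminus\la_r})$ for some function $\Xi$. By Proposition
\ref{peel}(1), $Y_k$ is $\mathcal G$-measurable. Hence
\[
\E\big[f(X^{k-1}(\tau^{Y_k}\omega_{k-1},\zeta))\,\big|\,\mathcal G\big]
=\Xi(\tau^{Y_k}\omega_{k-1},\zeta_{\la_{r_k}\setminus\la_r}).
\]
By Proposition \ref{peel}(2), this has the same law as $\E[f(X^{k-1})|\mathcal G]$. Proposition \ref{peel}(3) now gives
$V_k\leq V_{k-1}+2/\ell_k$. So $V_k\leq3\cdot2^{-j}+2/\ell_j\leq2^{2-j}$ for all $k\geq K$.

The spins of $X^k$ in $\{t<-13r\}$ are $\mathcal G$-measurable. Letting $k\to\infty$, we get
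\[
|\mu(ff')-\mu(f')\,\E\Phi_j|\leq2^{2-j}
\]
for all local $\cF_{<-13r}$-measurable $f'$ with $|f'|\leq1$, and by approximation also for non-local ones. Take $f'=1$, and
$f'=1_A$ with $A$ in the remote past. This gives $|\mu(f1_A)-\mu(f)\mu(A)|\leq2^{3-j}$. For a fixed local $f$ we may let
$j\to\infty$, so $A$ is trivial. Apply Proposition \ref{crit}.
\end{proof}

\subsection{Failure of the Bernoulli property}

For binary words $W,W'$ of length $n$, let $\bar f(W,W')$ be $1$ minus the length of their longest common subsequence divided
by $n$ (cf.\ \cite{Fe}). This is a metric, bounded by the fraction of places where the words differ. For words cut into blocks
of equal length, it is at most the average distance between corresponding blocks. Two independent uniform words have a common
subsequence of length $m=\lceil0.95n\rceil$ with probability at most $\binom nm^22^{-m}$ (cf.\ \cite{CS}). This tends to zero,
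since $\binom nm\leq2^{0.29n}$. So for such words
\begin{equation}\label{lcs}
\liminf_{n\to\infty}\E\bar f(W,W')\geq0.05.
\end{equation}

\begin{theorem}\label{nonB}
The measure $\mu$ is not a factor of i.i.d.
\end{theorem}

\begin{proof}
For $y=(u,0,0,0)$, let $W_y^n$ be the word of the colors stored in $s_{12}$ at the sites $y,y+g,\dots,y+(n-1)g$. Let
$c^n=(c(0),\dots,c(n-1))$, and let $b_k(n)$ be the expectation of $\bar f(W_y^n,c^n)$ for the field $X^k$. It does not depend on
$y$, because translation by $y$ leaves the colors $c$ unchanged.

Lemma \ref{outer} gives $b_0(n)\leq\epsilon^\gamma\leq2^{-10}$. Cutting words in halves gives $b_k(\ell_{k+1})\leq b_k(\ell_k)$.
Shifting $c$ by one place moves $c^n$ by at most $1/n$ in the metric $\bar f$, so Proposition \ref{peel} gives
$b_k(\ell_k)\leq b_{k-1}(\ell_k)+2/\ell_k$. Consequently
\[
b_k(\ell_{k+1})\leq3\cdot2^{-10}<0.003\qquad\mbox{for all }k.
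\]
Let $n\to\infty$ along the sequence $\ell_{k+1}$, and let $\widetilde W_0^n$ be an independent copy of $W_0^n$. By (\ref{tv}),
(\ref{lcs}) and the triangle inequality, under $\mu$ we have for every fixed $y$
\begin{equation}\label{gap}
\limsup\E\bar f(W_0^n,W_y^n)\leq0.006,\qquad\liminf\E\bar f(W_0^n,\widetilde W_0^n)\geq0.044.
\end{equation}

Suppose that $\mu$ is a factor of i.i.d. Then there is an $r$ such that the color at each site $x$ agrees, with probability at least
$0.995$, with a fixed function of the i.i.d.\ variables in $x+\la_r$. Replacing the colors by these approximations changes each
expectation in (\ref{gap}) by at most $0.01$. For $y=(2r+1)e_1$ the approximating words at $0$ and at $y$ are independent and
identically distributed, so the two modified expectations are equal. This contradicts (\ref{gap}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $d=14$, combine Proposition \ref{crit} with Theorems \ref{pure} and \ref{nonB}. For $d>14$, put independent copies of $\mu$ on
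the parallel copies of $\Z^{14}$ in $\Z^d$. This is a translation-invariant history of $Q$, where $t$ ignores the new coordinates. For
a product of local functions of finitely many copies, the conditional expectation given $\cF_{<-n}$ factorizes and converges to the
mean. So the remote past is trivial, and Proposition \ref{crit} applies. The inequalities (\ref{gap}) hold within one copy and
exclude a factor of i.i.d.\ as before.
\end{proof}

\section{Discussion}\label{S7}

\subsection{Interpretation}

Informally, the system has two layers: the coins and the stored pattern. If the coins are given, then a distant boundary condition
determines the pattern at the origin, up to rare errors, and every color sequence acts as a different phase. This is a {\it hidden}
phase transition of the constrained system, of the kind familiar from non-Gibbsian measures \cite{EFS}. If the coins are not given,
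then the boundary still determines the pattern, but not its position. The uncertainty in the position grows without bound, which is
why no fixed window can detect the boundary. It grows only with the number of levels, however, and a long row of spins can absorb it
by a few insertions and deletions. Tail triviality tests fixed windows, whereas the Bernoulli property also tests long rows.

\subsection{Open problems}

\begin{enumerate}
\item {\bf Low dimensions.}
In $d=1$ the Gibbs measure is a positive Markov chain of finite order and is Bernoulli. We have not tried to optimize the number
$14$. The case $d=2$ would presumably need error correction of the type developed in \cite{Ga2}.
\item {\bf Uniqueness.}
Can the {\it only} Gibbs measure of a finite-range, finite-spin interaction without hard constraints fail to be Bernoulli? Our method
depends on storing arbitrary sceneries and does not address this.
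\item {\bf Ising spins.}
Our spin space is very large. Is there an example with two spin values? Coding spins by blocks does not suffice, since a periodic block
structure belongs to the tail.
\item {\bf Stability.}
The construction works for every sufficiently small noise level $\epsilon$. Does a non-Bernoulli pure phase exist for an open set of
interactions of a given range?
\end{enumerate}

\end{document}
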